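\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{discussion}[theorem]{Discussion}
\newcommand{\xhdr}[1]{\vspace{2mm}\noindent{\bf #1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}[1]{\mathbf{1}\{#1\}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
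\newcommand{\eps}{\varepsilon}
\newcommand{\Learn}{\mathtt{Learn}}
\newcommand{\Act}{\mathtt{Act}}
\newcommand{\regret}{\mathrm{Regret}}
\newcommand{\hu}{\hat u}
\newcommand{\hg}{\hat g}
\newcommand{\hv}{\hat v}
\newcommand{\hC}{\hat C}
\newcommand{\hJ}{\hat J}
\newcommand{\nm}[1]{[\![#1]\!]}

\title{Bandit Social Learning with Continuous Actions:\\ Myopic Agents Fail Almost Surely}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study myopic agents in a bandit problem with a known reward structure and a continuum of arms. Mean rewards are linear in an unknown parameter, the features are arbitrary, and the noise is Gaussian. Each agent picks the arm that looks best given all earlier data, so together the agents run the greedy algorithm.

We prove that if the best arm lies on a smooth part of the action set, then the greedy algorithm has linear regret \emph{with probability one}. This holds in every dimension, for every amount of initial data, and for almost every true parameter. It covers linear bandits on the unit ball or on any smooth body, and polynomial rewards with an interior optimum. Earlier results for general structures give only a positive failure probability. Earlier probability-one results concern a scalar action and two unknown parameters.

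We also find the size of the failure. With $N_0$ initial samples, Bayesian regret over $T$ rounds is $\Theta(T/N_0)$, the same order as if all later data were ignored. Finally, on a smooth convex body, any positive amount of optimism brings the failure probability from one to zero.
\end{abstract}

\section{Introduction}

Customers who follow each other's reviews, and firms that refit a model after every decision, run the \emph{greedy} bandit algorithm. Each choice is the best one for the data at hand, and nobody experiments for the sake of the future. \citet{BHSS} call this process Bandit Social Learning. For two unrelated arms with close means and $N_0$ initial samples, they show that the agents settle on the wrong arm with probability $\Omega(1/\sqrt{N_0})$. They close by asking which known reward structures, such as linear ones, lead to failures. \citet{SXZ} answer this for finite structures, where ``failure'' means linear regret with a positive and possibly tiny probability.

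Many standard structures have a continuum of arms, and there one might expect the greedy algorithm to do well. Each reward moves the estimate, and each move of the estimate moves the action. So the agents keep trying new arms near the current one, and on a convex action set local information is enough to find the optimum. We show that \textbf{this free exploration almost surely dies out before the optimum is found}.

\xhdr{Our model.}
Arms are feature vectors in a compact set $\cA\subset\R^d$. Arm $a$ has mean reward $\ip{\theta}{a}$ for an unknown $\theta$. Agents arrive one by one, see the full history, and choose an arm with the largest estimated reward. The estimate may be a Gaussian posterior mean, a ridge estimate or a least-squares estimate. Since $\cA$ is arbitrary, the model includes nonlinear families $x\mapsto\ip{\theta}{\phi(x)}$ of reward functions.

\xhdr{Our results.}
Call an arm \emph{smooth} if the boundary of $\cA$ near this arm is a smooth manifold of positive dimension. Our main result, Theorem~\ref{thm:main}, is
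\[ \Pr[\,\text{regret is sublinear and the best arm is smooth}\,]=0 .\]
It makes no assumption on the dimension, convexity or curvature of $\cA$, or on the strength of the Gaussian prior. Theorem~\ref{thm:rate} shows that the Bayesian regret per round stays of order $1/N_0$ forever. Theorem~\ref{thm:opt} is a contrasting positive result for optimistic agents. Table~\ref{tab} lists these results.

\begin{table}[t]\centering
\begin{tabular}{l|l|l|l}
Direction & Behavior & Guarantee & Result\\ \hline
negative & unbiased, Bayesian & failure with probability $1$ & Thm.~\ref{thm:main}\\
 & unbiased, frequentist & the same, for almost every $\theta$ & Cor.~\ref{cor:freq}\\
 & unbiased, $N_0$ initial samples & Bayesian regret $\Theta(T/N_0)$ & Thm.~\ref{thm:rate}\\ \hline
positive & some agents optimistic & success with probability $1$ & Thm.~\ref{thm:opt}
\end{tabular}
\caption{Results for smooth arms. The last row is for convex action sets.}\label{tab}
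\end{table}

\xhdr{Discussion: significance.}
With finitely many arms, a learning failure is a piece of bad luck, and more initial data makes it rare. With smooth arms, failure is certain, and initial data only reduces its size. So intentional exploration is needed on almost every run of the most basic linear bandit problem. Smoothness cannot simply be dropped: at a corner of $\cA$, the agents can succeed (Remark~\ref{rem:limits}).

\xhdr{Technical novelty.}
For a scalar action, one number measures how much the agents explore, and it shrinks multiplicatively \citep{KKY1}. In higher dimension, different directions are learned on unrelated time scales, and slow directions keep disturbing fast ones. We control all scales at once with a Lyapunov function of degree slightly below one. A general structure brings a second difficulty: the curvature of the reward function is unknown too, and its estimate could degenerate. We exclude this with a fact that holds for \emph{every} algorithm: if it converges to a smooth best arm, then it learns the determinant of the Hessian there.

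\xhdr{Map of the paper.}
Section~\ref{sec:model} gives the model. Section~\ref{sec:fail} states the negative results and reduces them to local estimates, which Section~\ref{sec:local} proves. Section~\ref{sec:opt} treats optimistic agents. Two calculations are placed in the appendix.

\section{Related Work}

\xhdr{The greedy algorithm.}
\citet{BHSS} treat unstructured bandits, with frequentist and Bayesian agents, and Bayesian bandits with correlated priors. \citet{BCS} consider agents who control several consecutive rounds. \citet{SXZ} characterize failure for finite reward structures, and for infinite function classes over finitely many arms under a margin condition. These results bound the failure probability from below by a possibly small constant. The greedy algorithm does succeed when diverse contexts supply the exploration \citep{Kannan,Bastani}. Our model has no contexts.

\xhdr{Incomplete learning.}
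Economists have studied incomplete learning since \citet{Rothschild}; see \citet{KN} for linear regression. For a scalar control, \citet{AT} reported simulations suggesting that the greedy rule is consistent, and \citet{LR} proved that it fails with positive probability. Related failures in pricing and control appear in \citet{HKZ}, \citet{dBZ} and \citet{KZ}.

The closest work is \citet{KKY1,KKY2}. They prove almost sure incomplete learning in the regression $y=\alpha+\beta x+\text{noise}$, where $x$ is a scalar chosen by the learner. They allow general smooth decision rules and forward-looking agents, which we do not. The basic mechanism, a multiplicative contraction of the variation in actions, is the same as theirs, and our case $d=2$ is essentially their setting. What is new here is actions of any dimension, arbitrary features with unknown curvature, and the rate $\Theta(T/N_0)$. The device of analyzing least squares through a Gaussian prior is due to \citet{Sternby}; see also \citet{Kumar}.

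\xhdr{Linear bandits.}
Algorithms that explore achieve $\widetilde O(\sqrt T)$ regret in our setting \citep{RT,APS}. The link between curvature and exploration is studied by \citet{Banerjee}, and for the optimistic algorithm LinUCB by \citet{Fan} and \citet{BenYahmed}. Theorem~\ref{thm:opt} is a simple asymptotic observation in the same spirit, included for contrast.

\section{Our model and preliminaries}\label{sec:model}

The set of arms is a compact set $\cA\subset\R^d$. The parameter $\theta$ is drawn from a prior $N(m_0,\Sigma_0)$ with $\Sigma_0\succ0$. Any initial data is absorbed into this prior. In each round $t=0,1,\dots$, a new agent sees the history, chooses $a_t\in\cA$, and receives $\ip{\theta}{a_t}$ plus independent standard normal noise.

Let $\cF_t$ be generated by the history and by $a_t$. Write $\E_t$ and $\Pr_t$ for conditioning on $\cF_t$. The posterior is $N(m_t,\Sigma_t)$. With $g_t=\Sigma_ta_t$ and $v_t=\ip{a_t}{\Sigma_ta_t}$, it evolves as
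\begin{equation}\label{eq:update}
m_{t+1}=m_t+\frac{g_t\,\xi_t}{\sqrt{1+v_t}},\qquad
\Sigma_{t+1}=\Sigma_t-\frac{g_tg_t^\top}{1+v_t}.
\end{equation}
Here the normalized surprise $\xi_t$ is standard normal and independent of $\cF_t$. The second equation is equivalent to $\Sigma_{t+1}^{-1}=\Sigma_t^{-1}+a_ta_t^\top$.

An \emph{unbiased} agent chooses a maximizer of $\ip{m_t}{\cdot}$, with any measurable tie-breaking. Unbiased agents implement the greedy algorithm. Let $h(m)=\max_{a\in\cA}\ip{m}{a}$ and
\[\regret(T)=\textstyle\sum_{t<T}\big(h(\theta)-\ip{\theta}{a_t}\big).\]
The agents \emph{succeed} if $\regret(T)=o(T)$. The best arm for $\theta$ is denoted $a^*$.

\begin{definition}
An arm $a\in\partial\cA$ is \emph{smooth} if, near $a$, the set $\partial\cA$ is a $C^\infty$ submanifold (without boundary) of $\R^d$ of some dimension $k\ge1$.
\end{definition}

\subsection{Special cases of our model}
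\begin{itemize}
\item \emph{Linear bandits on a smooth body.} Let $d\ge2$ and let $\cA$ be a compact domain with smooth boundary, convex or not. Then $a^*$ is almost surely smooth. The same holds for $\ell_q$ balls with $1<q<\infty$.
\item \emph{Nonlinear reward functions.} Let actions $x$ range over a compact set $\mathcal X\subset\R^k$, with mean rewards $\ip{\theta}{\phi(x)}$ for a smooth embedding $\phi$ into $\R^d$, $d>k$. Take $\cA=\phi(\mathcal X)$. Every interior point of $\mathcal X$ gives a smooth arm. Polynomial rewards of any fixed degree are an example.
\item \emph{Actions on a closed manifold.} If actions range over a sphere or a torus, and $\phi$ is again a smooth embedding, then every arm is smooth.
\end{itemize}

\subsection{Preliminaries}

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm.

\begin{lemma}[limits]\label{lm:limits}
For any behavior of the agents, almost surely $m_t\to m_\infty$, $\Sigma_t\downarrow\Sigma_\infty$ and $g_t\to0$. Every limit point $a$ of $(a_t)$ satisfies $\Sigma_\infty a=0$. Given $\cF_\infty$, the law of $\theta$ is $N(m_\infty,\Sigma_\infty)$. Moreover,
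\begin{equation}\label{eq:budget}
\E_t|m_\infty-m_t|^2=\tr(\Sigma_t-\E_t\Sigma_\infty)=\E_t\textstyle\sum_{s\ge t}|g_s|^2/(1+v_s).
\end{equation}
For unbiased agents, $\regret(T)/T\to\Delta:=h(\theta)-h(m_\infty)$. If $\Delta=0$, then $a_t\to a^*$.
\end{lemma}
\begin{proof}
The means form an $L^2$-bounded martingale, and the covariances decrease. Summing \eqref{eq:update} gives \eqref{eq:budget}. Hence $g_t\to0$, and $\Sigma_\infty a=0$ at every limit point $a$. The limit law follows from L\'evy's martingale convergence theorem, applied to characteristic functions.

Since $\theta-m_\infty$ lies in the range of $\Sigma_\infty$, each limit point has $\ip{\theta}{a}=\ip{m_\infty}{a}$. For unbiased agents this equals $h(m_\infty)$, so $\ip{\theta}{a_t}\to h(m_\infty)$. The convex function $h$ is differentiable almost everywhere, so $a^*=\nabla h(\theta)$ is almost surely unique. If $\Delta=0$, every limit point must equal $a^*$.
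\end{proof}

\xhdr{Charts.}
Near a smooth arm, parametrize $\partial\cA$ by a chart $\varphi:V\to\R^d$ with $V\subset\R^k$ open. Put
\[\Gamma(x,m)=-\nabla_x^2\ip{m}{\varphi(x)}.\]
A pair $(a,m)$ with $a=\varphi(x)$ is \emph{regular} if $D\varphi(x)^\top m=0$, $\Gamma(x,m)\succ0$ and $\ip{m}{a}\ne0$.

Let the columns of $\nu(x)$ be a smooth orthonormal frame of the normal space at $\varphi(x)$. Differentiating $D\varphi(x)^\top\nu(x)z=0$ gives $D\varphi^\top\partial_x(\nu z)=\Gamma(x,\nu z)$. Therefore
\begin{equation}\label{eq:jac}
\text{the map }(x,z)\mapsto\nu(x)z\text{ has Jacobian } j(x)\,|\det\Gamma(x,\nu(x)z)|,
\end{equation}
where $j(x)>0$ depends only on $x$. Countably many such charts cover all smooth arms.

\begin{lemma}\label{lm:generic}
For almost every $\theta$, if $a^*$ is smooth then $(a^*,\theta)$ is regular.
\end{lemma}
\begin{proof}
Optimality gives $D\varphi^\top\theta=0$ and $\Gamma\succeq0$. By \eqref{eq:jac} and Sard's theorem, $\Gamma$ is singular only for a null set of $\theta$. Almost everywhere on $\{h=0\}$ we have $a^*=\nabla h=0$. If the origin is a smooth arm, it is optimal only for $\theta$ orthogonal to its tangent space, which is again a null set.
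\end{proof}

\section{Learning failures}\label{sec:fail}

Throughout this section the agents are unbiased.

\begin{theorem}[almost sure failure]\label{thm:main}
For every compact $\cA\subset\R^d$ and every prior $N(m_0,\Sigma_0)$ with $\Sigma_0\succ0$,
\[\Pr[\,\text{the agents succeed and $a^*$ is smooth}\,]=0.\]
Thus, almost surely, if $a^*$ is smooth then $\regret(T)/T$ converges to a strictly positive limit.
\end{theorem}

The theorem carries over to a fixed instance and agents without a prior.

\begin{corollary}\label{cor:freq}
Fix a finite list of arms to be sampled initially. Let the agents use ridge regression, or least squares if these arms span $\R^d$. For Lebesgue-almost every $\theta$ whose best arm is smooth, regret is linear with probability one.
\end{corollary}
\begin{proof}
The ridge estimate is the posterior mean under a Gaussian prior. For least squares, give $\theta$ Lebesgue measure. Conditionally on the initial data, $\theta$ is then Gaussian, and the estimate is again the posterior mean. In both cases, apply Theorem~\ref{thm:main} conditionally on the initial data and use Fubini's theorem.
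\end{proof}

\begin{remark}\label{rem:limits}
Neither ``almost every'' nor ``smooth'' can be removed. On the unit ball with $\Sigma_0=I$, the estimate never leaves the line through $m_0\neq0$, and the agents succeed if $\theta$ lies on this line.

Next, suppose one arm $a$ is the unique best arm on a whole neighborhood of $m_0$, as happens at a vertex of a polytope. While $a$ is chosen, $m_t$ is a Gaussian martingale on a line, with finite total variance. So with positive probability $m_t$ stays well inside the neighborhood forever. Given this, $\theta$ lies in the neighborhood with positive probability, and then the agents succeed.
\end{remark}

Now we quantify the failure. Taking $N_0$ samples from each arm of a basis, under a flat prior, yields a covariance of the form $S/N_0$.

\begin{theorem}[size of the failure]\label{thm:rate}
Suppose $m_0$ has a unique best arm $a_0$, and $(a_0,m_0)$ is regular. Let $\Sigma_0=S/N_0$ for a fixed $S\succ0$. There are $\kappa,K>0$, depending only on $\cA,m_0,S$, such that for all $N_0\ge K$ and all $T$,
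\[\kappa\,T/N_0\ \le\ \E[\regret(T)]\ \le\ K\,T/N_0 .\]
\end{theorem}

\begin{discussion}
By Lemma~\ref{lm:generic}, the hypothesis holds for almost every $m_0$ whose best arm is smooth. The upper bound also holds for agents who repeat $a_0$ forever. So unlimited further data reduces the regret per round by at most a constant factor.
\end{discussion}

\subsection{Proofs overview and tools}\label{sec:tools}

Our first tool shows that a successful run ends at a regular pair. It holds for any behavior of the agents.

\begin{lemma}[curvature is learned]\label{lm:curv}
Almost surely on the event that $a_t\to a^*$ and $a^*=\varphi(x^*)$ is smooth,
\[\Sigma_\infty D\varphi(x^*)=0\qquad\text{and}\qquad\det\Gamma(x^*,m_\infty)=\det\Gamma(x^*,\theta).\]
\end{lemma}

\xhdr{Patches.}
Fix a regular pair $(a^\circ,m^\circ)$. By the implicit function theorem, we can choose a chart $\varphi$ around $a^\circ$, on a bounded convex open set $V$ and smooth up to its closure, and a closed ball $B$ of radius $3r$ around $m^\circ$, with these properties:
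\begin{itemize}
\item $\Gamma$ is uniformly positive definite on $V\times B$;
\item for each $m\in B$, the function $\ip{m}{\varphi(\cdot)}$ has a unique critical point $X(m)\in V$;
\item the arm $A(m):=\varphi(X(m))$ satisfies $\ip{m}{A(m)}\neq0$.
\end{itemize}
We call this a \emph{patch}. Let $B^\circ$ be the open ball of radius $r$ around $m^\circ$. By second countability, countably many sets $\varphi(V)\times B^\circ$ cover all regular pairs.

The \emph{local chain} is the Markov chain \eqref{eq:update} on states $(m,\Sigma)$ in which $a_t=A(m_t)$ if $m_t\in B$, and $a_t=a^\circ$ otherwise. For $m\in B$, define
\[J=D\varphi(X(m))\,\Gamma(X(m),m)^{-1/2},\qquad C=J^\top\Sigma J,\qquad c=\|C\|,\qquad u=J^\top g .\]
In coordinates normalized by the Hessian, $C$ is the posterior covariance of the reward gradient at the current arm. The vector $u$ is the covariance between this gradient and the mean reward of the current arm. To first order the arm moves by $Ju\,\xi_t$, so $u$ measures the agents' exploration. We will show that the event
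\[\Learn=\{\,m_\infty\in B^\circ\text{ and }\Sigma_\infty J(m_\infty)=0\,\}\]
has probability zero.

From now on, $K$ and $\kappa$ denote large and small positive constants that may change from line to line. They depend only on $\cA$, the patch and an upper bound on $\|\Sigma_0\|$. Subscripts indicate further dependence.

\xhdr{The plan.}
Near $u=0$, one round multiplies $u$ by roughly $I+C\xi_t$, and products of such factors tend to zero. So $u=0$ is a trap in which $C$ stops shrinking. Call a state \emph{calm} if $v\le Mc^2$, for a suitable constant $M$. We show that calm states recur on $\Learn$. From a late calm state, a run of bad rewards leads close to the trap with constant probability, and the chain then stays there with constant probability. This contradicts L\'evy's zero-one law.

Recurrence of calm states will follow from the next lemma. Let $\Pi_t=\prod_{s<t}(1+v_s)=\det\Sigma_0/\det\Sigma_t$.

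\begin{lemma}[variance of the current arm]\label{lm:var}
In the local chain, suppose $m_t\in B$.
\begin{itemize}
\item[(a)] $v_t\,c_t\,\Pi_t\ge\kappa\,\lambda_{\min}(\Sigma_0)^2$.
\item[(b)] If $v_t\le1$ and $c_t\le M\sqrt{v_t}$, then
$\E_t[v_{t+1}\one{m_{t+1}\in B}]\le\frac{v_t}{1+v_t}\big(1+K_M\,c_t\sqrt{v_t}\big)$.
\end{itemize}
\end{lemma}

To make ``late'' precise, call a function $\eps\ge0$ of the state a \emph{gauge} if
\begin{itemize}
\item[(G1)] $\eps_t^2$ is a supermartingale;
\item[(G2)] $\tr(\Sigma_t-\E_t\Sigma_\infty)\le\eps_t^2$;
\item[(G3)] $\|\Sigma_tJ_t\|\le K\eps_t\sqrt{c_t}$ whenever $m_t\in B$.
\end{itemize}

\begin{lemma}\label{lm:gauge}
Both $\eps_t^2=\tr\Sigma_t$ and $\eps_t^2=\tr(\Sigma_t-\E_t\Sigma_\infty)+\Pr_t[\text{not }\Learn]$ define gauges.
\end{lemma}

\begin{proposition}[main estimate]\label{prop:main}
Fix one of these gauges. For every $M\geq1$ there is $\kappa_M>0$ with the following property. Suppose $|m_0-m^\circ|\le r$, $v_0\le Mc_0^2$ and $\eps_0\le\kappa_M$. Then with probability at least $\kappa_M$, the local chain has $|m_t-m^\circ|\le2r$ for all $t$ and $\lim_t c_t\ge c_0/4$.
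\end{proposition}

Lemma~\ref{lm:curv} is proved in Section~\ref{sec:curv}, and the other three statements in Section~\ref{sec:local}.

\subsection{Proof of Theorem~\ref{thm:main}}

Fix a patch, and start the local chain from any state.

\begin{claim}\label{cl:calm}
There is $M$ such that, almost surely on $\Learn$, we have $v_t\le Mc_t^2$ infinitely often.
\end{claim}
\begin{proof}
Let $K_1$ be the constant in Lemma~\ref{lm:var}(b) for the parameter value $1$. Choose $M\ge1$ with $K_1/\sqrt M\le2^{1/4}-1$. If $Mc_t^2\le v_t\le1$, then
\[1+K_1c_t\sqrt{v_t}\le1+(2^{1/4}-1)v_t\le(1+v_t)^{1/4}.\]
Fix $t_0$. Let $\tau$ be the first $t\ge t_0$ at which $m_t\notin B$, $v_t>1$ or $v_t\le Mc_t^2$. By Lemma~\ref{lm:var}(b), the process $v_t\Pi_t^{3/4}\one{t<\tau}$, $t\ge t_0$, is a nonnegative supermartingale. Hence it is almost surely bounded.

On $\{\tau=\infty\}$, Lemma~\ref{lm:var}(a) now shows that $v_t/c_t^3$ is bounded. On $\Learn$ we have $c_t\to0$, so this contradicts $v_t>Mc_t^2$. Thus $\tau<\infty$ almost surely on $\Learn$, for every $t_0$. On $\Learn$ we also have $m_t\in B$ and $v_t\le1$ for all large $t$, and the claim follows.
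\end{proof}

Use the second gauge of Lemma~\ref{lm:gauge}. By L\'evy's theorem, $\eps_t\to0$ almost surely on $\Learn$. By Claim~\ref{cl:calm}, on $\Learn$ there are arbitrarily late rounds whose states satisfy the hypotheses of Proposition~\ref{prop:main}. The conclusion of that proposition excludes $\Learn$. So in these rounds $\eps_t^2\ge\Pr_t[\text{not }\Learn]\ge\kappa_M$, a contradiction. Hence $\Pr[\Learn]=0$ for every patch and every initial state.

Return to the unbiased agents, and suppose they succeed and $a^*$ is smooth. By Lemma~\ref{lm:limits}, $a_t\to a^*$, and $a^*$ maximizes $\ip{m_\infty}{\cdot}$ with value $h(\theta)$. By Lemmas~\ref{lm:generic} and~\ref{lm:curv}, this value is nonzero and $\Gamma(x^*,m_\infty)$ is nonsingular. So $(a^*,m_\infty)$ is regular, and it lies in $\varphi(V)\times B^\circ$ for one of our countably many patches.

From some round $t_0$ on, we have $m_t\in B$ and $a_t\in\varphi(V)$. Since $a_t$ is a maximizer, this forces $a_t=A(m_t)$. So the process coincides with the local chain started from $(m_{t_0},\Sigma_{t_0})$ and driven by the same $\xi_t$. By Lemma~\ref{lm:curv}, that chain satisfies $\Learn$. A union over the patches and over $t_0$ completes the proof.\qed

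\subsection{Proof of Theorem~\ref{thm:rate}}

Write $N=N_0$. Take a patch around $(a_0,m_0)$ so small that $A(m)$ is the unique best arm for every $m\in B$. The agents follow the local chain until $m_t$ leaves $B$.

The expected regret in round $t$ is $\E h(\theta)-\E h(m_t)$. It decreases to $\E\Delta$, because $h(m_t)$ is a submartingale. In round $0$ it is at most $K\tr\Sigma_0$, because $h(\theta)-\ip{\theta}{a_0}\le K|\theta-m_0|^2$. (Use smoothness of $A$ on $B$, and boundedness of $\cA$ outside $B$.) This proves the upper bound. It remains to show that $\E\Delta\ge\kappa/N$.

\xhdr{Reaching a calm state.}
Before $m_t$ leaves $B$, we have $\kappa\le|a_t|\le K$. Hence
\[c_t\le K/N,\qquad \kappa/(N+t)\le v_t\le K/N,\qquad \Pi_t\ge1+\textstyle\sum_{s<t}\ip{a_s}{\Sigma_0a_s}\ge\kappa(N+t)/N.\]
In particular, $c_t\le K\sqrt{v_t}$ for $t\le N^2$. Let $Z_t=Nv_t\Pi_t$, so that $Z_0=\ip{a_0}{Sa_0}$ is a constant. Let $\tau$ be the first round with $Z_t>8Z_0$ or $|m_t-m_0|>r$. For $t<\tau$ we have $v_t\le K/(N+t)$. So for $t<\min(\tau,N^2)$, Lemma~\ref{lm:var}(b) gives
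\[\E_t[Z_{t+1}\one{m_{t+1}\in B}]\le Z_t\Big(1+\frac{K}{N\sqrt{N+t}}\Big).\]
Let $n=\lfloor\alpha N^2\rfloor$. For a small constant $\alpha$, the product of these factors over $t<n$ is at most $e^{K\sqrt\alpha}\le2$. By the maximal inequalities for $Z_t$ and $m_t$,
\[\Pr[\tau\le n]\le\tfrac14+\tr\Sigma_0/r^2\le\tfrac12.\]
On $\{\tau>n\}$ we have $v_n\le K/N^2$, and Lemma~\ref{lm:var}(a) gives $c_n\ge\kappa/N$. So the state in round $n$ is calm, with a constant $M$.

\xhdr{Conclusion.}
Apply Proposition~\ref{prop:main} from round $n$, with the gauge $\eps^2=\tr\Sigma\le K/N$. With probability at least $\kappa$, the mean stays within $2r$ of $m_0$ forever and $\lim c_t\ge\kappa/N$.

Condition on $\cF_\infty$ on this event, and let $y=J(m_\infty)^\top(\theta-m_\infty)$. This is a centered Gaussian vector whose covariance has norm at least $\kappa/N$. So, for large $N$, with probability at least $1/2$ we have both $|y|^2\ge\kappa/N$ and $\theta\in B$. In that case, strong concavity and the first identity in \eqref{eq:factor} below give
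\[\Delta=\ip{\theta}{A(\theta)-A(m_\infty)}\ge\kappa|X(\theta)-X(m_\infty)|^2\ge\kappa|y|^2\ge\kappa/N.\]
Hence $\E\Delta\ge\kappa/N$.\qed

\subsection{Proof of Lemma~\ref{lm:curv}}\label{sec:curv}

The idea is related to the Borel--Kolmogorov paradox. Conditioning on $a^*$ multiplies the posterior density by the Jacobian \eqref{eq:jac}. But on a successful run, $a^*$ is determined by the history, and the posterior given the history is Gaussian. The two descriptions agree only if the Jacobian is constant on the limit posterior.

Fix a chart, and let $E$ be the event that $a_t\to a^*\in\varphi(V)$. Let $\cT$ and $\cN$ be the tangent and normal spaces at $a^*$. On $E$, the arm $a^*$ equals the $\cF_\infty$-measurable limit $a_\infty=\lim a_t$. Given $\cF_\infty$, the projection of $\theta$ on the tangent space at $a_\infty$ is Gaussian, and it vanishes on $E$. A Gaussian vector that vanishes with positive probability has zero mean and covariance. So almost surely on $E$ we have $m_\infty\in\cN$ and $\Sigma_\infty\cT=0$. This is the first assertion.

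Let $q_t$ be the law of $\theta$ given $\cF_t$ and $a^*$. By martingale convergence, $q_t\to q_\infty$ weakly, almost surely. Also, $\theta$ lies in the support of $q_\infty$ almost surely. Let $U\subset\cN$ be the set of parameters whose unique best arm is $a^*$, and let $\chi(z)=\det\Gamma(x^*,z)$, a polynomial on $\cN$. On $E$, we can describe these laws explicitly.
\begin{itemize}
\item Since $a^*=a_\infty$ on $E$, the law $q_\infty$ is $N(m_\infty,\Sigma_\infty)$ conditioned on $U$.
\item By \eqref{eq:jac} and a change of variables, for finite $t$ the law $q_t$ has a density on $\cN$ proportional to $\pi_t\,\chi\,\mathbf 1_U$. Here $\pi_t$ is the density of $N(m_t,\Sigma_t)$.
\end{itemize}
The restriction of $\pi_t$ to $\cN$ is proportional to a Gaussian density on $\cN$, with some mean $\mu_t$. Its covariance $G_t$ is given by $\ip{y}{G_ty}=\min_{b\in\cT}\ip{y+b}{\Sigma_t(y+b)}$. Since $\Sigma_\infty\cT=0$, we get $\Sigma_\infty\preceq G_t\preceq\Sigma_t$. Thus $G_t\to\Sigma_\infty$.

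By Lemma~\ref{lm:generic}, $\theta$ has a unique and nondegenerate maximizer. So $\theta$ has an open neighborhood $O$ in $\cN$ with $O\subset U$ and $\chi>0$ on $O$. Fix $y\in\R^d$. For a smooth function $f$ with compact support in $O$, integration by parts in the direction $G_ty$ gives
\[\int\Big(\ip{G_ty}{\nabla f+f\nabla\log\chi}-f(z)\ip{y}{z-\mu_t}\Big)\,dq_t(z)=0 .\]
Taking one $f\ge0$ with $f(\theta)>0$ shows that $\ip{y}{\mu_t}$ converges. So the identity passes to the limit $t=\infty$, for every $f$.

On $O$, the law $q_\infty$ is proportional to $N(m_\infty,\Sigma_\infty)$. This Gaussian law satisfies the same identity without the $\chi$ term, and with $m_\infty$ in place of $\mu_t$. Subtracting the two identities, we find a number $\lambda$ such that
\[\ip{\Sigma_\infty y}{\nabla\chi}=\lambda\chi\qquad\text{on }O\cap H,\quad\text{where }H=m_\infty+\operatorname{range}\Sigma_\infty .\]
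The set $O\cap H$ is relatively open in $H$ and contains $\theta$. So this is an identity of polynomials on $H$, and $\chi$ is not the zero polynomial there. Differentiation lowers the degree, which forces $\lambda=0$. As $y$ was arbitrary, $\chi$ is constant on $H$. In particular, $\chi(m_\infty)=\chi(\theta)$.\qed

\section{Analysis of the local chain}\label{sec:local}

\subsection{One round}

Let $m,m+\delta\in B$, and put $J=J(m)$ and $y=J^\top\delta$. Then
\begin{equation}\label{eq:factor}
\begin{gathered}
X(m+\delta)-X(m)=P_0y,\qquad A(m+\delta)-A(m)=JP_1y+Q_1[y,y],\\
J(m+\delta)=JP_2+Q_2[y].
\end{gathered}
\end{equation}
Here the $P_i$ are invertible $k\times k$ matrices, $Q_1$ is bilinear and $Q_2$ is linear. All of them depend smoothly on $(m,\delta)$, and $P_1=P_2=I$ at $\delta=0$.

To see this, let $\Gamma=\Gamma(X(m),m)$, and let $\bar\Gamma$ be the average of $\Gamma(\cdot,m+\delta)$ over the segment from $X(m)$ to $X(m+\delta)$. The two first-order conditions give the first identity, with $P_0=\bar\Gamma^{-1}\Gamma^{1/2}$. The other two follow from Taylor's formula for $\varphi$ and $D\varphi$.

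\xhdr{Rescaling.}
Fix a scale $\gamma\in(0,1]$, and define
\[\hJ=\frac{J}{\sqrt\gamma},\quad \hC=\frac C\gamma,\quad \hu=\frac{u}{\gamma^{3/2}},\quad \hg=\frac g\gamma,\quad \hv=\frac v{\gamma^2},\quad \omega=|\hu|+|\hg|,\quad w=\gamma\xi .\]
One round then resembles a time step $\gamma^2$ of a diffusion with Brownian increment $w$. By Cauchy--Schwarz,
\begin{equation}\label{eq:CS}
|\hu|^2\le\|\hC\|\,\hv\qquad\text{and}\qquad|\hg|^2\le K\hv .
\end{equation}
We use two kinds of error terms. Let $b\ge0$ be known before the round.
\begin{itemize}
\item $\cR(b)$ is any term of norm at most $K_M\,b\,\gamma^2(1+|\xi|)^K$.
\item $\cW(b)$ is any term $\alpha w+\cR(b)$, where $\alpha$ is known before the round and has norm at most $K_Mb$.
\end{itemize}
Primes denote values after the round. The next lemma is proved in Appendix~\ref{app:round}.

\begin{lemma}\label{lm:round}
Suppose $m\in B$, $\hv\le M$ and $\|\hC\|\le M$. On the event $m'\in B$,
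\begin{align*}
(1+v)\,\hu'&=\hu+\hC\hu\,w+\cW(|\hu|\,\omega), & \hC'&=\hC+\cW(\omega),\\
(1+v)\,\hg'&=\hg+\cW(|\hu|), & \hv'&=\hv/(1+v)+2|\hu|^2w+\cR(|\hu|^2).
\end{align*}
In particular, $\hu'=\hu+\cW(|\hu|)$ and $\hg'=\hg+\cW(\omega)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lm:var}]
(a) Let $Q$ be the $d\times2$ matrix formed by $a_t$ and the first column of $J_t$. Since $J_t^\top m_t=0$ and $\ip{m_t}{a_t}\ne0$, these columns are independent. By compactness of $B$, we get $\det Q^\top Q\ge\kappa$. The matrix $\Sigma_0^{-1/2}\Sigma_t\Sigma_0^{-1/2}\preceq I$ has determinant $1/\Pi_t$, so its two smallest eigenvalues have product at least $1/\Pi_t$. Hence
\[v_tc_t\ \ge\ \det(Q^\top\Sigma_tQ)\ \ge\ \det(Q^\top\Sigma_0Q)/\Pi_t\ \ge\ \kappa\,\lambda_{\min}(\Sigma_0)^2/\Pi_t .\]

(b) Use Lemma~\ref{lm:round} with $\gamma=\sqrt v$. Then $\hv=1$, and $\gamma^2|\hu|^2\le c\sqrt v$ by \eqref{eq:CS}. For $b>0$ we have $\max(b+x,0)\le b+x+x^2/(4b)$. Apply this with $b=1/(1+v)$ and $x=2|\hu|^2w$, and take expectations. This gives $\E[\hv'\one{m'\in B}]\le1/(1+v)+K_M\gamma^2|\hu|^2$, which implies the claim.
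\end{proof}

\subsection{Proof of Lemma~\ref{lm:gauge}}

Properties (G1) and (G2) are immediate in both cases. For the first gauge, (G3) follows from $\|\Sigma J\|\le\|\Sigma\|^{1/2}\sqrt c$.

For the second gauge, fix a state $(m,\Sigma)$ with $m\in B$. Since $0\preceq\Sigma-\E\Sigma_\infty\preceq\Sigma$, we have $\|(\Sigma-\E\Sigma_\infty)J\|\le\eps\sqrt c$. It remains to bound $\E[\Sigma_\infty J]$.

Let $\delta=m_\infty-m$ and $y=J^\top\delta$. Then $\E y=0$ and $\E|y|^2\le kc$. Let $\Lambda[y]=\Sigma\,Q_2(m,0)[y]$. This is linear in $y$, so it has mean zero. On $\Learn$, \eqref{eq:factor} gives $\Sigma_\infty J=-\Sigma_\infty Q_2[y]P_2^{-1}$. Off $\Learn$, we use only $\|\Sigma_\infty J\|\le K\sqrt c$. Together,
\[\|\Sigma_\infty J+\Lambda[y]\|\le K\big(|\delta|+\|\Sigma-\Sigma_\infty\|+\one{\text{not }\Learn}\big)\big(|y|+\sqrt c\big).\]
By \eqref{eq:budget}, the first bracket has second moment at most $K\eps^2$. Cauchy--Schwarz now gives $\|\E[\Sigma_\infty J]\|\le K\eps\sqrt c$.\qed

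\subsection{Localization}

For the rest of this section, suppose $|m_0-m^\circ|\le2r$ and $v_0\le Mc_0^2$. Write $\eps=\eps_0$, and use the scale $\gamma=c_0$, so that $\|\hC_0\|=1$. By (G3), $c_0\le K\eps\sqrt{c_0}$. Hence $\gamma\le K\eps^2$ is small when $\eps$ is small.

Given $L\ge1$, let $\rho$ be the first round $t$ in which one of these conditions fails:
\[|m_t-m_0|\le\sqrt\eps,\qquad \eps_t\le\sqrt\eps,\qquad \textstyle\sum_{s\le t}|g_s|^2\le\eps,\qquad |\hJ_0^\top(m_t-m_0)|\le L .\]
By (G1), (G2), \eqref{eq:budget} and maximal inequalities,
\begin{equation}\label{eq:rho}
\Pr[\rho<\infty]\le k/L^2+K\eps .
\end{equation}
Define the \emph{activity} $\Act_t=\gamma^2\sum_{s<t}|\hu_s|^2$, and let $Y_t=\ip{\hu_t}{\hC_t^{-1/2}\hu_t}$.

\begin{lemma}\label{lm:loc}
Let $\eps$ be small enough given $L$. For $t<\rho$ we have $m_t\in B$, $\hv_t\le K_{M,L}$, and
\begin{equation}\label{eq:mono}
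\hC_0-(3\,\Act_t+K_L\sqrt\eps)\,I\ \preceq\ \hC_t\ \preceq\ \hC_0+K_L\sqrt\eps\,I\ \preceq\ 2I .
\end{equation}
Moreover, $\gamma^2\sum_{t<\rho}Y_t\le K_L$.
\end{lemma}
\begin{proof}
Clearly $m_t\in B$. Apply \eqref{eq:factor} with $m=m_0$ and $\delta=m_t-m_0$, so that $|y|\le L\sqrt\gamma$. The identity for $A$ gives $\sqrt{v_t}\le\sqrt{v_0}+K(L+L^2)\gamma$, which bounds $\hv_t$. The identity for $J$ gives
\begin{equation}\label{eq:Jt}
\hJ_t=\hJ_0P_2+Z_t,\qquad\|P_2-I\|\le K\sqrt\eps,\qquad\|Z_t\|\le KL .
\end{equation}
Hence $\|\hC_t\|\le K_L$, and (G3) gives $\|\Sigma_t\hJ_t\|\le K_L\sqrt\eps$. Also,
\[\|\Sigma_t\hJ_0\|\le\|\Sigma_0\hJ_0\|+\|\Sigma_0-\Sigma_t\|^{1/2}\le K\sqrt\eps.\]
These bounds and \eqref{eq:Jt} show that
\[\hC_t-\hJ_0^\top\Sigma_t\hJ_0=(\hJ_t-\hJ_0)^\top\Sigma_t\hJ_t+\hJ_0^\top\Sigma_t(\hJ_t-\hJ_0)\]
has norm at most $K_L\sqrt\eps$. By \eqref{eq:update}, the matrix $\hC_0-\hJ_0^\top\Sigma_t\hJ_0$ is positive semidefinite, with trace at most $\sum_{s<t}|\hJ_0^\top g_s|^2$. Since $\hJ_s^\top g_s=\gamma\hu_s$, \eqref{eq:Jt} gives $|\hJ_0^\top g_s|^2\le3\gamma^2|\hu_s|^2+K_L|g_s|^2$. This proves \eqref{eq:mono}.

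For the last assertion, put
\[G=(I+\hJ_0\hJ_0^\top)^{1/2},\qquad \tilde\Sigma_t=G\Sigma_tG,\qquad \tilde g_t=Gg_t,\qquad F_t=G^{-1}\hJ_t.\]
Then $\tr\tilde\Sigma_0\le K$, and $\|F_t\|\le K_L$ by \eqref{eq:Jt}. We have $\hC_t=F_t^\top\tilde\Sigma_tF_t$ and $\gamma\hu_t=F_t^\top\tilde g_t$. Let $e$ be a unit eigenvector of $\hC_t$ with eigenvalue $\lambda$. Two applications of Cauchy--Schwarz give
\[\gamma^2\ip{e}{\hu_t}^2\le\ip{F_te}{\tilde\Sigma_t^{1/2}F_te}\,\ip{\tilde g_t}{\tilde\Sigma_t^{-1/2}\tilde g_t}\le K_L\sqrt\lambda\,\ip{\tilde g_t}{\tilde\Sigma_t^{-1/2}\tilde g_t}.\]
The trace of the square root is concave. So \eqref{eq:update} gives
\[\ip{\tilde g_t}{\tilde\Sigma_t^{-1/2}\tilde g_t}\le2(1+v_t)\big(\tr\tilde\Sigma_t^{1/2}-\tr\tilde\Sigma_{t+1}^{1/2}\big).\]
Divide the first bound by $\sqrt\lambda$, sum over an eigenbasis, and telescope over $t$.
\end{proof}

\subsection{The trap is stable}

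The products $\prod(I+\hC w_t)$ contract only in moments of order below one. The available bounds, such as \eqref{eq:budget}, control sums of squares. The bound on $\sum Y_t$ will bridge this difference. Fix $p=0.99$. Appendix~\ref{app:lyap} constructs the following Lyapunov function.

\begin{lemma}\label{lm:lyap}
There are functions $\Phi,\Psi\ge0$ of $u\in\R^k$ and a symmetric matrix $0\preceq C\preceq2I$, homogeneous of degree $p$ in $u$, with these properties.
\begin{itemize}
\item[(a)] $\Phi(C',u')\le\Phi(C,u)+K|u'-u|^p+K\|C'-C\|^p|u'|^p$.
\item[(b)] $\Psi(C,u)\ge\kappa\lambda^4|\ip eu|^p$ for each unit eigenvector $e$ of $C$ with eigenvalue $\lambda$.
\item[(c)] If $\gamma$ is small and $n=\lceil\gamma^{-2}\rceil$, then
$\E\,\Phi\big(C,\prod_{t<n}(I+\gamma\xi_tC)\,u\big)\le\Phi(C,u)-\kappa\Psi(C,u)$.
\end{itemize}
\end{lemma}

\begin{claim}\label{cl:trap}
For every $M$ there is $\zeta>0$ with the following property. If $|\hu_0|\le\zeta$ and $\eps$ is small enough given $M$, then with probability at least $1/2$, we have $|m_t-m_0|\le\sqrt\eps$ and $c_t\ge c_0/2$ for all $t$.
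\end{claim}
\begin{proof}
Take $L^2=8k$. In this proof constants may depend on $M$. By Lemma~\ref{lm:loc}, Lemma~\ref{lm:round} applies in every round $t<\rho$, and $\omega_t\le K$ in these rounds.

\xhdr{Step 1: a spectral gap.}
Let $b>0$ be small; it is fixed at the end, and no constant $K$ depends on it. Put $b_i=b^{400^i}$. One of the $k+1$ intervals $(b_{i+1},b_i]$, $0\le i\le k$, contains no eigenvalue of $\hC_0$. For this $i$, let $\ell=b_i$ and $\beta=\ell^{100}$, so that $b_{i+1}=\beta^4$. Set $\zeta=b_{k+1}\le\beta^4$. Take $\eps$ so small that $\eps$, $\gamma$ and the term $K_L\sqrt\eps$ in \eqref{eq:mono} are at most $\zeta$.

Let $\sigma$ be the minimum of $\rho$ and the first round $t$ with $\Act_{t+1}>\beta$ or $|\hu_t|>\beta^{1/3}$. For $t<\sigma$, \eqref{eq:mono} and Weyl's inequalities give $\|\hC_t\|\ge1/2$. They also show that each eigenvalue of $\hC_t$ is either \emph{fast} (at least $\ell/2$) or \emph{slow} (at most $2\beta^4$). It suffices to prove $\Pr[\sigma<\infty]\le1/2$. Note that
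\begin{equation}\label{eq:omega}
\gamma^2\textstyle\sum_{t<\sigma}\omega_t^2\le2\beta+2\eps\le4\beta .
\end{equation}

\xhdr{Step 2: one window of $n=\lceil\gamma^{-2}\rceil$ rounds.}
Write $\Phi_t=\Phi(\hC_t,\hu_t)\one{t<\sigma}$, and define $\Psi_t$ in the same way. We claim that, on $\{s<\sigma\}$,
\begin{equation}\label{eq:window}
\E_s\Phi_{s+n}\le\Phi_s-\kappa\Psi_s+K(|\hu_s|\,\omega_s)^p .
\end{equation}
For $s\le t\le s+n$ and $q\in\{2,4\}$, let $\nm{H_t}_q=\E_s[|H_t|^q\one{t<\sigma}]^{1/q}$. Suppose $H_{t+1}=H_t+\cW(f_t)$ whenever $t+1<\sigma$. On $\{t<\sigma\}$, the difference $H_t-H_s$ equals a martingale stopped at $\sigma$ plus a sum of $\cR$ terms. Burkholder's and Minkowski's inequalities, with $n\gamma^2\le2$, give
\begin{equation}\label{eq:BDG}
\nm{H_t-H_s}_q^2\le K\gamma^2\textstyle\sum_{j=s}^{t-1}\nm{f_j}_q^2 .
\end{equation}
By Lemma~\ref{lm:round}, \eqref{eq:BDG} and Gronwall's inequality,
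\[\nm{\hu_t}_4\le K|\hu_s|,\qquad\nm{\omega_t}_4\le K\omega_s,\qquad\nm{\hC_t-\hC_s}_4\le K\omega_s .\]
Let $z_t=\hu_t\,\Pi_t/\Pi_s$, where $1\le\Pi_t/\Pi_s\le K$. Then $z_{t+1}=z_t+\hC_tz_tw_t+\cW(|\hu_t|\omega_t)$. Compare it with the frozen recursion $y_{t+1}=(I+\hC_sw_t)y_t$, $y_s=\hu_s$. The increments of $z_t-y_t$ are $\cW(f_t)$ with
\[f_t=|z_t-y_t|+|\hu_t|\big(\omega_t+\|\hC_t-\hC_s\|\big).\]
So \eqref{eq:BDG}, Cauchy--Schwarz and Gronwall give $\nm{z_{s+n}-y_{s+n}}_2\le K|\hu_s|\omega_s$. On $\{s+n<\sigma\}$, homogeneity and Lemma~\ref{lm:lyap}(a) give
\[\Phi_{s+n}\le\Phi(\hC_s,y_{s+n})+K|z_{s+n}-y_{s+n}|^p+K\|\hC_{s+n}-\hC_s\|^p|z_{s+n}|^p .\]
Taking expectations and using Lemma~\ref{lm:lyap}(c) proves \eqref{eq:window}.

\xhdr{Step 3: summing over windows.}
Bound $|\hu_s|^p$ by the sum of $|\ip e{\hu_s}|^p$ over an eigenbasis of $\hC_s$. Fix one eigenvector $e$, with eigenvalue $\lambda$. If $\omega_s^p$ is at most a sufficiently small constant times $\lambda^4$, then by Lemma~\ref{lm:lyap}(b) its contribution to the last term of \eqref{eq:window} is at most $\kappa\Psi_s/(2k)$. Otherwise $\lambda\le K\omega_s^{p/4}$. In that case, use $|\ip e{\hu_s}|\le\omega_s$ and $\ip e{\hu_s}^2\le\sqrt\lambda\,Y_s$ to get
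\[|\ip e{\hu_s}|^p\,\omega_s^p\le\lambda^{p/8}\,Y_s^{p/4}\,\omega_s^{3p/2}\le K\,Y_s^{p/4}\,\omega_s^{3p/2+p^2/32}\le K\,Y_s^{p/4}\,\omega_s^{2-p/2}.\]
The last step holds because $2p+p^2/32>2$ and $\omega_s\le K$. Therefore
\[\E\Phi_{s+n}\le\E\Phi_s-\tfrac\kappa2\E\Psi_s+K\,\E\big[Y_s^{p/4}\omega_s^{2-p/2}\one{s<\sigma}\big].\]
Multiply by $\gamma^2$ and sum over \emph{all} $s\ge0$. The $\Phi$ terms telescope, leaving at most $\gamma^2\sum_{s<n}\E\Phi_s\le K\zeta^p$. By H\"older's inequality, Lemma~\ref{lm:loc} and \eqref{eq:omega},
\[\gamma^2\sum_{s<\sigma}Y_s^{p/4}\omega_s^{2-p/2}\le\Big(\gamma^2\sum_{s<\sigma}Y_s\Big)^{p/4}\Big(\gamma^2\sum_{s<\sigma}\omega_s^2\Big)^{1-p/4}\le K\beta^{3/4}.\]
We conclude that $\gamma^2\sum_s\E\Psi_s\le K\beta^{3/4}$.

\xhdr{Step 4: the chain is rarely stopped.}
Let $t<\sigma$. A slow eigenvector $e$ has $\ip e{\hu_t}^2\le2\beta^2Y_t$. A fast one has
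\[\ip e{\hu_t}^2\le\beta^{1/3}|\ip e{\hu_t}|^p\le K\beta^{1/3}\ell^{-4}\Psi_t.\]
Since $\ell^{-4}=\beta^{-0.04}$, summing over $t$ gives
\[\E\,\Act_\sigma\le K\beta^2+K\beta^{1/3+3/4-0.04}\le K\beta^{1.04}.\]
If $\sigma<\rho$ and $\Act_{\sigma+1}>\beta$, then $\Act_\sigma\ge\beta-K\gamma^2\ge\beta/2$. By Markov's inequality, this has probability at most $K\beta^{0.04}$.

Next, Lemma~\ref{lm:round} gives $\E_t[|\hu_{t+1}|^2\one{t+1<\rho}]\le(1+K\gamma^2)|\hu_t|^2$ for $t<\sigma$. By optional stopping,
\[\E\big[|\hu_\sigma|^2\one{\sigma<\rho}\big]\le\zeta^2+K\,\E\,\Act_\sigma\le K\beta.\]
So the event that $\sigma<\rho$ and $|\hu_\sigma|>\beta^{1/3}$ has probability at most $K\beta^{1/3}$. Together with \eqref{eq:rho}, we get $\Pr[\sigma<\infty]\le1/8+K\eps+K\beta^{0.04}$. This is at most $1/2$ when $b$ is small.
\end{proof}

\subsection{Bad rewards lead to the trap}

By Lemma~\ref{lm:round}, bad rewards decrease $\hv$ at a rate proportional to $|\hu|^2$. Since $\hv$ cannot become negative, enough bad rewards must make $\hu$ small.

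\begin{claim}\label{cl:drive}
Fix $M$ and $\zeta>0$, and let $\eps$ be small enough given both. There is a bounded stopping time $\tau$ such that, with probability at least $\kappa_{M,\zeta}$,
\[|m_\tau-m_0|\le\sqrt\eps,\quad\eps_\tau\le\sqrt\eps,\quad c_\tau\ge c_0/2,\quad v_\tau\le4(M+1)c_\tau^2,\quad|u_\tau|\le\zeta c_\tau^{3/2}.\]
\end{claim}
\begin{proof}
We choose $\alpha\in(0,1)$, then $\mu$, then $L$, and finally take $\eps$ small. In particular, we assume $\gamma^2\le\alpha$ and $\mu\gamma\le1$. Let $n=\lceil\alpha/\gamma^2\rceil$. Let $\tau$ be the minimum of $n$, $\rho$, and the first round with $\hv_t>M+1$ or $|\hu_t|\le\zeta/3$. For $t<\tau$ we have $\hv_t\le M+1$ and $\|\hC_t\|\le2$. So Lemma~\ref{lm:round} applies with constants that depend only on $M$.

Let $\mathbb Q$ be the law under which $\xi_0,\dots,\xi_{n-1}$ are independent $N(-\mu\gamma,1)$ variables. On $\{\tau<\rho\}$, Lemma~\ref{lm:round} gives
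\[\hv_\tau\le M-2\mu\,\Act_\tau+Z .\]
Here $Z$ is the sum over $t<\tau$ of the terms $2|\hu_t|^2(w_t+\mu\gamma^2)$ and of the bounds on the $\cR$ terms. The former are martingale differences under $\mathbb Q$. Since $n\gamma^2\le2\alpha$, we get $\E_{\mathbb Q}|Z|\le K_M\sqrt\alpha$. Also $\Act_\tau\le4(M+1)\alpha$ by \eqref{eq:CS}. Choose $\alpha$, depending only on $M$, so that $\mathbb Q[Z>1]\le1/4$ and $3\,\Act_\tau\le1/4$. Set $\mu=9(M+1)/(\alpha\zeta^2)$.

The likelihood ratio of $\mathbb Q$ has second moment $e^{n\mu^2\gamma^2}\le e^{2\mu^2\alpha}$. So every event $E$ determined by $\xi_0,\dots,\xi_{n-1}$ satisfies
\begin{equation}\label{eq:change}
\mathbb Q[E]^2\le e^{2\mu^2\alpha}\Pr[E].
\end{equation}
By \eqref{eq:rho} and \eqref{eq:change}, we can make $\mathbb Q[\rho\le n]\le1/4$ by taking $L$ large and then $\eps$ small. The event $E=\{\rho>n,\ Z\le1\}$ then has $\mathbb Q[E]\ge1/2$. By \eqref{eq:change} again, $\Pr[E]\ge e^{-2\mu^2\alpha}/4$.

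On $E$ we have $\hv_\tau\le M+1$. If $|\hu_\tau|>\zeta/3$, then $\tau=n$ and $\Act_\tau\ge\alpha\zeta^2/9$. This would give $\hv_\tau<0$, which is impossible. So $|\hu_\tau|\le\zeta/3$. Finally, \eqref{eq:mono} gives $c_\tau\ge\gamma/2$. The stated bounds follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Take $\zeta$ from Claim~\ref{cl:trap}, with $4(M+1)$ in place of $M$. Apply Claim~\ref{cl:drive} with this $\zeta$. On its event, restart the chain in round $\tau$ with the scale $c_\tau$, and apply Claim~\ref{cl:trap}. With probability at least $\kappa_{M,\zeta}/2$, we get $c_t\ge c_0/4$ for all $t\ge\tau$. On the same event, $|m_t-m_0|\le\sqrt\eps+\eps^{1/4}\le r$ for all $t$; for $t\le\tau$ this holds because $\tau<\rho$.
\end{proof}

\section{Upper bounds for optimistic agents}\label{sec:opt}

We adapt the behavioral types of \citet{BHSS} to the linear model. An \emph{$\eta$-confident} agent chooses an arm with the largest index, where the index of each arm $a$ is within $\sqrt{\eta\ip{a}{\Sigma_ta}}$ of $\ip{m_t}{a}$. An \emph{$\eta$-optimistic} agent uses the top of this range.

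\begin{theorem}\label{thm:opt}
Let $\cA$ be a convex body with $C^1$ boundary and the origin in its interior. Fix $\eta_{\max}\ge\eta>0$. If all agents are $\eta_{\max}$-confident and infinitely many are $\eta$-optimistic, then the agents succeed almost surely.
\end{theorem}

\begin{discussion}
With two arms, the failure probability decays exponentially in $\eta$ but stays positive \citep{BHSS}. On the unit ball in dimension $d\ge2$, it equals one at $\eta=0$ and zero for every $\eta>0$.
\end{discussion}

\begin{proof}
Let $a$ be a limit point of the optimists' arms. It maximizes $\ip{m_\infty}{b}+\sqrt\eta\,|\Sigma_\infty^{1/2}b|$ over $b\in\cA$. By Lemma~\ref{lm:limits}, $\Sigma_\infty a=0$. Moving from $a$ in two opposite tangent directions $\pm e$ gives
\[\pm\ip{m_\infty}{e}+\sqrt\eta\,|\Sigma_\infty^{1/2}e|\le0,\]
and hence $\Sigma_\infty e=0$. If $a$ is an interior point, this holds for all $e$. Otherwise, $a$ and the tangent directions span $\R^d$, because the origin is interior. In both cases $\Sigma_\infty=0$, and so $m_t\to\theta$. All indices then converge to $\ip{\theta}{\cdot}$ uniformly on $\cA$, and the regret per round tends to zero.
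\end{proof}

\section{Conclusions and open questions}

For Gaussian linear structures of any dimension, myopic agents almost surely fail to find a smooth best arm. Their Bayesian regret per round stays within a constant factor of what the initial data already provided.

Three questions remain. First, our proofs use Gaussian noise and linearity in $\theta$, and we do not treat Bernoulli rewards or generalized linear models. Second, we do not cover best arms that are neither smooth nor corners, such as an optimum on a face of a box of actions. Third, the constants in Theorem~\ref{thm:rate} depend on the dimension, and it would be useful to know how.

\appendix
\section{Proof of Lemma~\ref{lm:round}}\label{app:round}

By \eqref{eq:CS}, $\omega\le K_M$. We use three simple rules.
\begin{itemize}
\item A product of a $\cW(b)$ term and a $\cW(b')$ term is $\cR(bb')$.
\item Since $v\le M\gamma^2$, multiplying a bounded term by $v$ gives $\cR(1)$.
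\item Since $v=\ip ag\le K\gamma|\hg|$, we have $vw=\cR(|\hg|)$.
\end{itemize}
In \eqref{eq:factor} we have $\delta=\hg w/\sqrt{1+v}$ and $y=\sqrt\gamma\,\hu w/\sqrt{1+v}$. By Taylor's formula, $P_1$ and $P_2$ both have the form $I+\cW(|\hg|)$. Writing $\eta=(a'-a)/\gamma$, we obtain
\begin{equation}\label{eq:incr}
\eta=\hJ\big(\hu w+\cR(|\hu||\hg|)\big)+\cR(|\hu|^2),\qquad
\hJ'=\hJ\big(I+\cW(|\hg|)\big)+\cW(|\hu|).
\end{equation}
The matrix $\hJ$ itself may be large. However, it will appear only through the following quantities, all known before the round:
\[\hJ^\top\hg=\hu,\qquad\hJ^\top\Sigma'\hJ=\hC-\frac{\gamma^2\hu\hu^\top}{1+v},\qquad\|\Sigma'\hJ\|\le\|\Sigma'\|^{1/2}\|\hC\|^{1/2}\le K_M .\]
From \eqref{eq:update} we have $\Sigma'a=g/(1+v)$. Hence
\[\hg'=\frac{\hg}{1+v}+\Sigma'\eta,\qquad\hu'=\hJ'^\top\hg',\qquad\hC'=\hJ'^\top\Sigma'\hJ',\qquad\hv'=\frac{\hv+2\ip{\hg}{\eta}}{1+v}+\ip{\eta}{\Sigma'\eta}.\]
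Substituting \eqref{eq:incr} gives
\begin{align*}
\Sigma'\eta&=\cW(|\hu|), & \hJ'^\top\hg&=\hu+\cW(|\hu||\hg|), & \hJ'^\top\Sigma'\eta&=\hC\hu w+\cR(|\hu|\omega),\\
\hJ'^\top\Sigma'\hJ'&=\hC+\cW(\omega), & \ip{\hg}{\eta}&=|\hu|^2w+\cR(|\hu|^2), & \ip{\eta}{\Sigma'\eta}&=\cR(|\hu|^2).
\end{align*}
The four formulas follow. In the formula for $\hu'$, the extra term $v\hC\hu w$ is $\cR(|\hu||\hg|)$ by the third rule. The last sentence of the lemma follows from the second rule.\qed

\section{Proof of Lemma~\ref{lm:lyap}}\label{app:lyap}

Let $\psi$ be the tent function of height $1$ supported on $[1,1.001]$. Define
\[\Phi(C,u)=\int_0^2|\psi(C/\ell)u|^p\,\ell\,d\ell,\qquad\Psi(C,u)=\int_0^2|\psi(C/\ell)u|^p\,\ell^3\,d\ell .\]

(a) A Lipschitz function of a symmetric matrix is Lipschitz in the Frobenius norm. Indeed, for eigenpairs $(\lambda,e)$ of $C$ and $(\lambda',e')$ of $C'$,
\[\ip{e}{(\psi(C)-\psi(C'))e'}=(\psi(\lambda)-\psi(\lambda'))\ip e{e'}.\]
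Hence $|\psi(C'/\ell)u'|\le|\psi(C/\ell)u|+|u'-u|+K\|C'-C\|\,|u'|/\ell$. Now use subadditivity of $x\mapsto x^p$ and integrate.

(b) We have $|\psi(C/\ell)u|\ge\psi(\lambda/\ell)|\ip eu|$, and $\int_0^2\psi(\lambda/\ell)^p\ell^3\,d\ell=\kappa\lambda^4$ for $\lambda\le2$.

(c) Fix $\ell\in(0,2)$. Let $z$ be a unit vector in the spectral subspace of $C$ for the interval $[\ell,1.001\ell]$. Put $\alpha_1=\ip z{Cz}\ge\ell$ and $\alpha_2=|Cz|\le1.001\ell$. Then $|z+\gamma\xi Cz|^2=1+x$, where $x=2\alpha_1\gamma\xi+\alpha_2^2\gamma^2\xi^2$. For all $x\ge-1$,
\[(1+x)^{p/2}\le1+\tfrac p2x-\tfrac{p(2-p)}8x^2+K|x|^3 .\]
Since $1.001^2<1.01=2-p$, for small $\gamma$ we get
\[\E|z+\gamma\xi Cz|^p\le1+\tfrac p2\gamma^2\big(\alpha_2^2-(2-p)\alpha_1^2\big)+K(\ell\gamma)^3\le1-\kappa\ell^2\gamma^2 .\]
The factors $I+\gamma\xi_tC$ are independent, commute with $\psi(C/\ell)$, and preserve this spectral subspace. So after $n\ge\gamma^{-2}$ rounds, the expectation of $|\psi(C/\ell)u|^p$ is multiplied by at most $e^{-\kappa\ell^2}\le1-\kappa'\ell^2$, for another constant $\kappa'>0$. Integrating against $\ell\,d\ell$ completes the proof.\qed

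\end{document}
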